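\documentclass[twocolumn,aps,pra,floatfix]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Location of the Multipartite Entanglement Peak in the Quantum Ising Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We locate the maximum of the generalized global entanglement $E_G^{(m)}$, the mean linear entropy of $m$ out of $N$ spins, for the Ising chain in a transverse field. It has been expected to lie at the critical point for every $m$. We prove that it converges to the critical point whenever $m/N\to0$, and that it stays inside the paramagnetic phase when $m/N$ tends to a small positive constant. Both facts follow from one asymptotic law, uniform in $m$ and $N$: the peak is displaced by an explicit constant times $[\alpha/\ln(1/\alpha)]^{2/3}$, where $\alpha=(m-1)^2/[m(N-1)]$. We also obtain an exact criterion for individual sets of spins. The critical point is a strict local maximum for every contiguous block, while for two spins a distance $l$ apart it is a local maximum if and only if $l\le7$.
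\end{abstract}

\maketitle

Entanglement among many parties is widely regarded as the carrier of the long range correlations that appear at a quantum phase transition (QPT). In the transverse field Ising chain the concurrence of two spins has a short range and does not peak at the critical point \cite{nielsen,nature}. Osborne and Nielsen proposed that what is missing there in pairwise form is stored as multipartite entanglement (ME) \cite{nielsen}. It is then natural to ask whether ME is largest exactly at the critical point, and whether the answer depends on how many parties are probed.

The closest earlier work is that of de Oliveira, Rigolin, and de Oliveira \cite{ORO,ROO}. They extended the Meyer-Wallach measure \cite{meyer} to a hierarchy $E_G^{(m)}$, closely related to that of Scott \cite{scott}. From plots of the exact correlation functions (CFs), with a bound in place of one of them, they concluded that $E_G^{(1)}$, $E_G^{(2)}$, and the linear entropy $G(2,l)$ of two spins at distance $l$ all peak at the critical point. Whether every higher class $E_G^{(m)}$ does the same was left open in Ref.~\cite{ORO}. Later studies extended the two-spin analysis to the XY chain and defined an entanglement length \cite{OROM,chen}. For balanced bipartitions, Costantini \emph{et al.} diagonalized chains of up to 11 spins and extrapolated the peak of the mean inverse purity to the critical point \cite{costantini}. The geometric measure, on the other hand, peaks only near that point \cite{wei}. Recent work relates the singularities of the purity averaged over all subsets to those of order parameters, without locating its extremum \cite{linh}. We know of no earlier result that locates the peak when $m$ grows with $N$.

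In this paper we answer the question of Ref.~\cite{ORO}. Let $\lambda$ be the coupling, with the QPT at $\lambda=1$. We prove three statements. (i) For fixed $m$ and $N\to\infty$, $E_G^{(m)}$ increases strictly up to $\lambda=1$ and decreases strictly afterwards. (ii) The critical point is a strict local maximum of the linear entropy of every contiguous block, and of $G(2,l)$ for $l\le7$. For $l\ge8$ it is not a local maximum of $G(2,l)$, which corrects the conclusion drawn for $G(2,15)$ in Ref.~\cite{ORO}. (iii) Our main result is that, for $m\ge2$, every global maximizer $\lambda^*$ of $E_G^{(m)}$ obeys
\begin{equation}
1-\lambda^*=[1+o(1)]\left[\frac{3\pi^4\kappa}{16(\pi^2+4)}\,
\frac{\alpha}{\ln(1/\alpha)}\right]^{2/3}
\label{main}
\end{equation}
as
\begin{equation}
\alpha=\frac{(m-1)^2}{m(N-1)}\to0,
\end{equation}
uniformly in $m$ and $N$. The constant $\kappa>0$ is the Painlev\'e integral in Eq.~(\ref{chi}). Hence the expectation of Ref.~\cite{ORO} holds asymptotically for all $m=o(N)$, and it fails at every sufficiently small positive density $m/N$.

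We begin with the definitions. As in Ref.~\cite{ORO}, all reduced states $\rho_A$ are those of the infinite chain. We write $X_j,Y_j,Z_j$ for the Pauli matrices at site $j$. The purity of a finite set $A$ is
\begin{equation}
P_A=\Tr\rho_A^2=2^{-|A|}\sum_Q\av{Q}^2,
\label{purity}
\end{equation}
where $Q$ runs over the $4^{|A|}$ Pauli strings on $A$. For a translation invariant state and $m\le N/2$, the definitions of Refs.~\cite{ORO,ROO} read $G(2,l)=\frac43(1-P_{\{0,l\}})$ and
\begin{equation}
E_G^{(m)}=\frac{2^m}{2^m-1}\,(1-\Pi),\qquad \Pi=\overline{P_A}.
\end{equation}
The bar is the average over sets $A$ made of site $1$ and $m-1$ sites chosen uniformly from $\{2,\dots,N\}$. Maximizing $E_G^{(m)}$ thus means minimizing $f=m^{-1}\ln\Pi$. We put $\beta=(m-1)/(N-1)$, so that $m\alpha=(m-1)\beta$ and $\alpha\le\beta\le2\alpha$ for $m\ge2$. Note that then $1/N=O(\alpha)$. Our lower bounds on $\Pi$ come from the Cauchy-Schwarz inequality
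\begin{equation}
P_A\ge\av{\tau}^2/\Tr\tau^2,
\label{test}
\end{equation}
valid for any nonzero Hermitian operator $\tau$ on $A$.

We now turn to the model. Up to single-site unitaries, the Hamiltonian of Ref.~\cite{ORO} is
\begin{equation}
H=-\lambda\sum_jX_jX_{j+1}-\sum_jZ_j,\qquad\lambda\ge0.
\end{equation}
Its ground state is unique for $\lambda\le1$. For $\lambda>1$ there are two pure ground states \cite{araki}, and we take the one with $M_x=\av{X_j}=(1-\lambda^{-2})^{1/8}$ \cite{pfeuty}. These states are invariant under translations and reflections, and they cluster because they are pure \cite{BR}. Call a Pauli string even if it has an even number of factors $X$ or $Y$. Odd strings have zero mean for $\lambda\le1$. Even strings have the same mean in both ordered states, and this mean is the limit of its value in long open chains.

The exact solution \cite{LSM,pfeuty} uses the Majorana operators $a_j=(\prod_{k<j}Z_k)X_j$ and $b_j=(\prod_{k<j}Z_k)Y_j$. In terms of them $H=i\sum a_jW_{jk}b_k$, with $W_{jk}=\delta_{jk}-\lambda\delta_{j,k+1}$. The matrix $\av{-ia_jb_k}$ is the orthogonal matrix $g=W(W^TW)^{-1/2}$, with entries $g(j-k)$,
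\begin{equation}
g(n)=\frac1\pi\int_0^\pi\frac{\cos nk-\lambda\cos(n-1)k}{\omega_k}\,dk,
\label{g}
\end{equation}
where $\omega_k=|1-\lambda e^{ik}|$. An even string is proportional to $\prod_{i\in I}a_i\prod_{j\in J}b_j$. Its mean is the minor $\pm\det g_{IJ}$ if $|I|=|J|$, and is zero otherwise. In particular $M_z=\av{Z_j}=g(0)$, $\av{Z_0Z_l}=M_z^2-g(l)g(-l)$, and
\begin{equation}
C_\lambda(l)=\av{X_0X_l}=\det[-g(i-j+1)]_{i,j=1}^l.
\end{equation}
We also write $C^y_\lambda(l)=\av{Y_0Y_l}$.

Orthogonality gives $\sum_ng(n)^2=1$. Let $h_n^\pm$ be the Taylor coefficients of $(1-\zeta)^{\mp1/2}$, set to zero for $n<0$. For $\lambda<1$ the symbol of $g$ is $(1-\lambda\zeta)^{1/2}(1-\lambda/\zeta)^{-1/2}$ with $\zeta=e^{ik}$, so
\begin{equation}
g(n)=\sum_kh^-_{k+n}h^+_k\lambda^{2k+n}.
\label{gseries}
\end{equation}
We have $\sum|h_n^-|=2$ and $|h_n^+|\le1$, and the total variation of the symbol is at most $2\pi$. Therefore
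\begin{equation}
|g(n)|\le\min\{2\lambda^{|n|},1/|n|\}\qquad(\lambda<1).
\label{gbound}
\end{equation}

The behavior near the QPT follows from Eq.~(\ref{g}). Put $\eps=1-\lambda$, so that $\omega_k^2=\eps^2+4\lambda\sin^2(k/2)$. The numerator is $\eps$ plus a term that is $O(k^2)$ together with its $\lambda$ derivative. The integral of that term is Lipschitz in $\lambda$, because $|\partial_\lambda\omega_k^{-1}|\le\omega_k^{-2}$. Hence, for fixed $n$ and either sign of $\eps$,
\begin{equation}
g(n)=\frac1\pi\left[\frac1{\frac12-n}+\eta\right]+O(|\eps|),
\quad\eta=\eps\ln\frac1{|\eps|}.
\label{gexp}
\end{equation}

At the critical point \cite{pfeuty,perk}
\begin{equation}
C_1(l)=\Big(\frac2\pi\Big)^l\prod_{k=1}^{l-1}\Big(1-\frac1{4k^2}\Big)^{k-l},
\end{equation}
and $C_1^y(l)=-C_1(l)/(4l^2-1)$. Define $v_l=(\pi^2/4)\sqrt l\,C_1(l)^2$, so that $v_1=1$. Wallis' product gives
\[
\Big(\frac{v_{l+1}}{v_l}\Big)^2=\prod_{k>l}\frac{(1-1/4k^2)^4}{1-1/k^2}.
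\]
Each factor lies between $1$ and $1+3/[8k^2(k^2-1)]$. Thus $0\le2\ln v_l\le\frac38\sum_{k\ge2}[k^2(k+1)]^{-1}=\frac38(\frac{\pi^2}6-\frac32)$, and
\begin{equation}
1\le v_l<1.03.
\label{v}
\end{equation}

We need two more facts about the CFs for $\lambda<1$. The first is the divergence of $\chi=\sum_{l\ge1}C_\lambda(l)^2$. Insert Eq.~(\ref{gseries}) in the determinant for $C_\lambda(l)$, and use the Cauchy-Binet and Jacobi-Trudi formulas as in Gessel's identity \cite{gessel}. The result is
\[
C_\lambda(l)=(-\lambda)^l\sum_\mu s^-_{\mu+1^l}\,s^+_\mu\,\lambda^{2|\mu|}.
\]
Here $\mu$ runs over partitions with at most $l$ rows, and $\mu+1^l$ has an added first column of length $l$. The Schur function $s_\mu^\pm$ is the product, over the boxes of $\mu$, of $(c\pm\frac12)$ divided by the hook length, where $c$ is the content of the box \cite{macdonald}. The added column has sign $(-1)^l$. The remaining boxes have their contents raised by one, so they reproduce the numerator of $s^+_\mu$. All terms of the series are therefore positive, and with Eq.~(\ref{v}) we get
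\begin{equation}
0\le C_\lambda(l)\le\lambda^lC_1(l)\le\lambda^l\,l^{-1/4}.
\label{Cbound}
\end{equation}
Now $C_\lambda(l)$ is the diagonal CF of the planar Ising model above its critical temperature \cite{perk}, whose scaling limit is known \cite{WMTB}. As $\eps\downarrow0$ with $l\eps\to x>0$, one has $(2\eps)^{-1/4}C_\lambda(l)\to F(x)>0$, where
\[
F(x)=\sinh\frac{\psi(x)}2\,
\exp\Big[\frac14\int_x^\infty\! r\,(\sinh^2\psi-\psi'^2)\,dr\Big].
\]
The function $\psi$ solves $\psi''+\psi'/r=\frac12\sinh2\psi$, with $\psi\sim(2/\pi)K_0(r)$ at infinity. Equation (\ref{Cbound}) allows dominated convergence, which gives
\begin{equation}
\chi=[\kappa+o(1)]\,\eps^{-1/2},\qquad
\kappa=\sqrt2\int_0^\infty\!F(x)^2dx.
\label{chi}
\end{equation}

The second fact is that, uniformly in $\lambda\le1$,
\begin{equation}
\sum_lC^y_\lambda(l)^2=O(1).
\label{ybound}
\end{equation}
It follows from a moment inequality. For real, finitely supported $u$, let $U=\sum u_jX_j$ and $V=\sum u_jY_j$, so that $[H,U]=-2iV$. The moments of the excitation energy in the state obtained by applying $U$ to the ground state are $\nu_1=\frac12\av{[U,[H,U]]}$, $\nu_2=4\av{V^2}$, and $\nu_3=2\av{[V,[H,V]]}$. Locality gives $\nu_1,\nu_3=O(\sum u_j^2)$, and $\nu_2^2\le\nu_1\nu_3$. The positive matrix $\av{Y_jY_k}$ therefore has bounded norm, and so do its columns.

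We can now prove (i). Let $p=(1+M_x^2+M_z^2)/2$ be the purity of one spin. For fixed $m$ and $N\to\infty$, all distances in $A$ diverge in probability. Clustering then gives
\begin{equation}
E_G^{(m)}\to\frac{2^m}{2^m-1}\,(1-p^m).
\end{equation}
For $\lambda<1$, $p$ decreases strictly, since $\partial_\lambda M_z=-(\lambda/\pi)\int_0^\pi\omega_k^{-3}\sin^2k\,dk$. For $\lambda>1$ put $t=\lambda^{-2}$. Expanding the symbol gives $M_z=\sqrt t\,\phi(t)/2$, with $\phi=\sum_n(h_n^+)^2t^n/(n+1)$. The ratio of successive coefficients of $\phi$ is $(n+\frac12)^2/[(n+1)(n+2)]$, which is less than $(n+\frac14)/(n+1)$. So $\phi<(1-t)^{-1/4}$. Also $(2n+1)h_n^+/(n+1)=2h^+_{n+1}\le1$, so $\phi+2t\phi'\le(1-t)^{-1/2}$. It follows that
\[
8\,\frac{dp}{dt}=\phi\,(\phi+2t\phi')-(1-t)^{-3/4}<0.
\]
Thus $p$ increases strictly with $\lambda>1$, which proves (i). Its minimum is $p_c=q/2$, with $q=1+4/\pi^2$. By Eq.~(\ref{gexp}),
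\begin{equation}
\ln p(1-\eps)=\ln p_c+\frac{4\eta}{\pi^2q}+O(\eps)\qquad(\eps\downarrow0).
\label{pexp}
\end{equation}

Next we consider a fixed set $A$ and prove (ii). Just above $\lambda=1$ the even strings change Eq.~(\ref{purity}) by $O(|\eta|)$. The odd strings add at least $2^{-|A|}M_x^2$, which is of order $|\eps|^{1/4}$. So $P_A$ always rises on the ordered side, and only the paramagnetic side is in question.

At $\lambda=1$ every minor $g_{IJ}$ is a Cauchy matrix. The entries of the inverse of $[1/(y_j-x_i)]$ add up to $\sum y_j-\sum x_i$ \cite{knuth}. Therefore the rank one term in Eq.~(\ref{gexp}) multiplies $\av{Q}$ by $1+d(Q)\eta$, with
\[
d(Q)=\sum_{j\in J}(j+\tfrac12)-\sum_{i\in I}i.
\]
Summing over strings we obtain, as $\eps\downarrow0$,
\begin{gather}
P_A(1-\eps)=P_A(1)+2^{1-|A|}\Delta(A)\,\eta+O(\eps),\nonumber\\
\Delta(A)=\sum_Qd(Q)\av{Q}^2_{\lambda=1}.
\label{criterion}
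\end{gather}
The critical point is a strict local maximum of the linear entropy of $A$ if $\Delta(A)>0$. It is not a local maximum if $\Delta(A)<0$.

For a contiguous block, $I$ and $J$ range over all subsets of $A$. The Cauchy-Binet formula gives $P_A=2^{-|A|}\det(1+g_Ag_A^T)$ for $\lambda\le1$, where $g_A=g_{AA}$. Hence $\Delta(A)$ is a positive multiple of the sum of the entries of $(g_A^{-1}+g_A^T)^{-1}$ at $\lambda=1$. The real part of the symbol is then $|\sin(k/2)|$, so $g_A$ has a positive definite symmetric part. This property is preserved by transposition, inversion, and addition. Thus $\Delta(A)>0$ for every block.

For $A=\{0,l\}$ the contributing strings are $Z_0$, $Z_l$, $Z_0Z_l$, $X_0X_l$, and $Y_0Y_l$. They have $d=\frac12,\frac12,1,-\frac l2$, and $\frac{3l}2$, respectively. With $s=1/(4l^2-1)$ we find
\begin{equation}
\frac{\pi^2}4\Delta=1+\frac4{\pi^2}(1+s)^2-\frac{\sqrt l}2\,v_l\,(1-3s^2).
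\end{equation}
By Eq.~(\ref{v}), the right side exceeds $1.405-1.363>0$ for $l\le7$. For $l\ge8$ we have $s\le1/255$, and it is less than $1.409-1.414<0$. This proves (ii). The reason for the change is simple. Moving into the paramagnet makes each spin purer, but it also weakens the correlation between the two spins, and for distant spins the second effect wins.

The same competition produces Eq.~(\ref{main}). To prove it we need bounds on $\Pi$ whose errors stay proportional to $m$ in the exponent. From here on $m\ge2$, $\alpha\to0$, and
\[
L=\ln\frac1\alpha,\quad
\eps_0=\Big(\frac\alpha L\Big)^{2/3},\quad
\eps=x\eps_0,\quad
R=\Big\lceil\frac{L^2}\eps\Big\rceil,
\]
with $x$ in a fixed compact subset of $(0,\infty)$. The scale to be resolved in $f$ is $L\eps_0=\alpha\eps_0^{-1/2}=\alpha^{2/3}L^{1/3}$. Note that $\alpha R\to0$. We call a quantity negligible if it is smaller than every power of $\alpha$. An example is $(1-\eps)^R\le\alpha^L$. All estimates below are uniform in $m$, $N$, and $x$.

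The upper bound rests on an approximate factorization. Let $\lambda=1-\eps$. Let the Pauli strings $Q_1,\dots,Q_n$ be supported in intervals $I_1,\dots,I_n$ whose mutual distances exceed $2R$. We claim that
\begin{equation}
\av{Q_1\cdots Q_n}^2\le\prod_{k=1}^n\big(\av{Q_k}^2+\delta\big),
\label{factor}
\end{equation}
where $\delta=(2\sigma)^{1/8}$ and $\sigma=32\sum_{l>R}(l+1)\lambda^l$. Thus $\delta$ is negligible, and it depends neither on $n$ nor on the lengths of the intervals.

To see this, denote all the Majorana operators by $\gamma_s$. Let $\Gamma$ be the real antisymmetric orthogonal matrix with $\Gamma_{st}=\av{-i\gamma_s\gamma_t}$ for $s\ne t$. Given a string $Q$, let $B(Q)$ keep those entries of $\Gamma$ for which $\gamma_s\gamma_t$ anticommutes with $Q$, the others being set to zero. It is half the difference between $\Gamma$ and a conjugate of $\Gamma$ by a diagonal sign matrix, so $\|B\|\le1$. If $Q$ is even, it is a product over a finite set $\mathcal S$ of modes, and $B$ consists of the two blocks of $\Gamma$ that join $\mathcal S$ to its complement. Orthogonality and Wick's theorem then give
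\begin{equation}
\det(1-BB^T)=\det(\Gamma_{\mathcal S}\Gamma_{\mathcal S}^T)^2=\av{Q}^8.
\label{eight}
\end{equation}

Let $\Lambda_k$ be $I_k$ enlarged by $R$ sites at each end, and let $B_k$ be the restriction of $B(Q_k)$ to the modes in $\Lambda_k$. It is also the restriction of $B=B(Q_1\cdots Q_n)$. The corresponding diagonal block of $BB^T$ is at least $B_kB_k^T$. We may assume that the product $Q_1\cdots Q_n$ is even, since its mean vanishes otherwise. Fischer's inequality states that the determinant of a positive matrix is at most the product of the determinants of its diagonal blocks \cite{horn}. Applied to $0\le1-BB^T\le1$, where $B$ has finite rank, it yields
\begin{equation}
\av{Q_1\cdots Q_n}^8\le\prod_kw_k,\quad w_k=\det(1-B_kB_k^T).
\label{fischer}
\end{equation}

To bound $w_k$, multiply $Q_k$ by a distant translate $Q_k'$. The product is even whatever the parity of $Q_k$. The matrix $B(Q_kQ_k')$ contains two copies of $B_k$. Any other nonzero entry joins two sites more than $R$ apart, and the segment between them contains an endpoint of $I_k$ or of its translate. At distance $l$ there are at most $16(l+1)$ such entries. By Eq.~(\ref{gbound}) their absolute values add up to at most $\sigma$. Deleting them therefore changes $BB^T$ by at most $2\sigma$ in trace norm. The function $\det(1-T)$ is 1-Lipschitz in that norm for $0\le T\le1$. Hence $w_k^2\le\av{Q_kQ_k'}^8+2\sigma$ by Eq.~(\ref{eight}). Sending the translate to infinity gives $w_k^2\le\av{Q_k}^{16}+2\sigma$. Together with Eq.~(\ref{fischer}), this proves Eq.~(\ref{factor}).

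Now cut $A$ at every gap larger than $2R$. Call a set a cluster if it has no such gap, and for a cluster $S$ put
\[
\theta(S)=\max\big\{0,\;p^{-|S|}(P_S+2^{|S|}\delta)-1\big\}.
\]
Equations (\ref{purity}) and (\ref{factor}) give $P_A\le p^m\prod[1+\theta(S)]$, the product being over the pieces of $A$. We expand this product and enlarge the sum to all families of disjoint clusters contained in $A$, as in a polymer expansion. In sampling without replacement, the probability that $A$ contains several disjoint sets is at most the product of the separate probabilities. Therefore
\begin{equation}
\Pi\le p^m\exp\Big[\sum_S\theta(S)\Pr(S\subset A)\Big].
\label{polymer}
\end{equation}
The mean number of translates of a given $s$-site set that lie in $A$ is at most $m\beta^{s-1}$. For $s=2$ it is at most $\beta[1+(m-2)]=m\alpha$. We now estimate the exponent in Eq.~(\ref{polymer}), divided by $m$, according to the size of $S$.

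Single sites contribute $O(\delta)$. A pair at distance $l$ has
\[
4p^2\theta\le C_\lambda(l)^2+C_\lambda^y(l)^2+3l^{-2}+16\delta.
\]
By Eq.~(\ref{ybound}), pairs contribute at most $\alpha\chi/(4p^2)+O(\alpha)$.

For a triple whose smaller gap is $r$, a product of $k$ factors $Z$ has mean $M_z^k+O(r^{-2})$, by Eq.~(\ref{gbound}). Every other string with nonzero mean has exactly two factors $X$ or $Y$. Its matrix elements in the $Z$ basis have the same modulus as those of the corresponding $X_iX_j$. The ground state of an open chain is nonnegative in this basis, so the mean is at most $\av{X_iX_j}\le r^{-1/4}$ in modulus. Thus $\theta=O(r^{-1/2}+\delta)$, and triples contribute $O(\alpha^2R^{3/2})=O(\alpha L^4)$.

For $s\ge4$ we use $\theta\le2\cdot4^s$ and the fact that there are $(2R)^{s-1}$ shapes. These clusters contribute $O(\alpha^3R^3)=O(\alpha L^8)$. Since $2p\to q$, Eq.~(\ref{chi}) now gives
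\begin{equation}
f(1-\eps)\le\ln p(1-\eps)+[\kappa q^{-2}+o(1)]\,\alpha\eps^{-1/2}.
\label{upper}
\end{equation}

The matching lower bound must also hold at the critical point, where no cluster expansion is available. We obtain it from Eq.~(\ref{test}) and correlation inequalities. Let $\lambda>0$, $a=M_z(\lambda)$, and $D=\prod_{j\in A}(1+aZ_j)$, and define
\[
\av{O}_D=\av{D^{1/2}OD^{1/2}}/\av{D}.
\]
We use the classical representation of the ground state, which was applied to entanglement in Ref.~\cite{GOS}. In an open chain, project the state with all $Z_j=1$ onto the ground state by $e^{-sH}$, $s\to\infty$, and apply the Trotter formula. In the $X$ basis both $e^{sZ_j}$ and $(1+aZ_j)^{1/2}$ have the matrix elements of a ferromagnetic bond. So for products of $X$'s, $\av{\cdot}_D$ is a limit of CFs of a classical Ising ferromagnet. By the Griffiths inequalities \cite{griffiths} these CFs are nonnegative, satisfy $\av{OO'}_D\ge\av{O}_D\av{O'}_D$, and increase with each coupling at fixed $a$.

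The same inequalities apply to the dual chain. Its spins are $Z_1\cdots Z_j$, and $Z_j$ is a product of two neighboring dual spins. In the even sector, which contains the ground state, the dual chain is a ferromagnet with positive boundary fields. It follows that the mean of a product of $Z$'s is at least the product of the means, so that $\av{D}\ge(1+a^2)^m$.

Choose any family of disjoint pairs $\{i,j\}\subset A$, and put
\begin{gather*}
u_{ij}=\frac{1+a^2}{1-a^2}\av{X_iX_j}_D,\\
\tau=D^{1/2}\prod_{\{i,j\}}\Big[1+\frac{1+a^2}{1-a^2}\,u_{ij}X_iX_j\Big]D^{1/2}.
\end{gather*}
The inequalities above give $\av{\tau}\ge(1+a^2)^m\prod(1+u_{ij}^2)$. Moreover $\tau$ is a tensor product, in which each pair carries the factor $(1+aZ_i)(1+aZ_j)+(1+a^2)u_{ij}X_iX_j$. Hence $\Tr\tau^2=2^m(1+a^2)^m\prod(1+u_{ij}^2)$, and Eq.~(\ref{test}) becomes
\begin{equation}
P_A\ge\Big(\frac{1+M_z^2}2\Big)^m\prod_{\{i,j\}}(1+u_{ij}^2).
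\label{pairs}
\end{equation}
The empty family, and the trivial case $\lambda=0$, show that
\begin{equation}
f(\lambda)\ge\ln p(\lambda)\qquad(0\le\lambda\le1).
\label{para}
\end{equation}

Now let $1-\eps\le\lambda\le1+\alpha$, so that $a\to2/\pi$. Call $\{i,j\}\subset A$ isolated if $L\le l=j-i\le R$ and $\Lambda=[i-R,j+R]$ contains no other site of $A$. Isolated pairs are disjoint, and we take them as our family. Removing the two bonds that leave $\Lambda$, and lowering the coupling to $1-\eps$, can only decrease $\av{X_iX_j}_D$. Therefore
\begin{equation}
u_{ij}\ge\frac{(1+a^2)\av{X_iX_j}_\Lambda}{\av{(1+aZ_i)(1+aZ_j)}_\Lambda},
\label{cut}
\end{equation}
where $\av{\cdot}_\Lambda$ refers to the open chain $\Lambda$ with coupling $\lambda'=1-\eps$.

These means are close to those of the infinite chain at $\lambda'$. In both chains the singular values of $W$ lie in $[1-\lambda',1+\lambda']$. Hence $W^TW=1+\lambda'^2-2\lambda'T$, with $T$ tridiagonal and $\|T\|\le1$. The generating function of the Legendre polynomials $\mathcal P_n$ gives
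\[
g=W\sum_{n\ge0}\lambda'^n\mathcal P_n(T),\qquad\|\mathcal P_n(T)\|\le1.
\]
For indices in $[i,j]$, the terms with $n<R$ are the same in the two chains. So the entries differ by at most $4\lambda'^R/\eps$. Minors of order at most $R$ differ by at most $R^2$ times this, which is negligible. By Eq.~(\ref{gbound}) and $l\ge L$, the denominator in Eq.~(\ref{cut}) tends to $q^2$. Also $C_{\lambda'}(l)\le L^{-1/4}\to0$. Up to a negligible term, we conclude that
\begin{equation}
\ln(1+u_{ij}^2)\ge[q^{-2}-o(1)]\,C_{\lambda'}(l)^2.
\label{gain}
\end{equation}

To count isolated pairs at distance $l$, keep only $i=1$ and the positions with $i>R+1$, of which there are at least $N-2-2R$. Given that the pair lies in $A$, each other site of $\Lambda$ does so with probability at most $\beta$. The mean number of isolated pairs at distance $l$ is then at least
\[
\beta\Big[1+(N-2-2R)\frac{m-2}{N-2}\Big](1-3R\beta),
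\]
which is $m\alpha[1-O(\alpha R)]$. By Eq.~(\ref{Cbound}), the distances $l<L$ and $l>R$ contribute only $O(\sqrt L)$ to $\chi$. We combine Eqs.~(\ref{chi}), (\ref{pairs}), and (\ref{gain}) with Jensen's inequality $\ln\Pi\ge\overline{\ln P_A}$. For $1-\eps\le\lambda\le1+\alpha$ the result is
\begin{equation}
f(\lambda)\ge\ln\frac{1+M_z(\lambda)^2}2+[\kappa q^{-2}-o(1)]\,\alpha\eps^{-1/2}.
\label{lower}
\end{equation}

A cruder bound covers the rest of the ordered phase. Let $y_j=(1+M_xX_j+M_zZ_j)/2$. These operators commute, lie between $0$ and $1$, and have mean $p$. Let $\bar y$ be their average over $2\le j\le N$. Draw $m-1$ of their values without replacement. At each step the mean of the remaining values is at least $\bar y-\beta$. Applying Jensen's inequality with the weight $y_1/p$, we get
\[
\overline{\Big\langle\prod_{j\in A}y_j\Big\rangle}
\ge\av{y_1(\bar y-\beta)_+^{m-1}}
\ge p\Big(\frac{\av{y_1\bar y}}p-\beta\Big)_+^{m-1}.
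\]
In the covariance of $y_1$ and $\bar y$, the $XX$ term is nonnegative by the Griffiths inequalities. By reflection symmetry, each of the other terms is a bounded multiple of the covariance of $X_1$ or $Z_1$ with $\bar Z$, the corresponding average of the $Z_j$. The variance of $\bar Z$ is at most $2/(N-1)$, because $\sum_l|g(l)g(-l)|\le1$. Hence $\av{y_1\bar y}\ge p^2-O(\alpha^{1/2})$. We take $\tau=\prod_{j\in A}y_j$ in Eq.~(\ref{test}), for which $\Tr\tau^2=p^m$, and use convexity of the square. This gives, uniformly in $\lambda$,
\begin{equation}
f(\lambda)\ge\ln p(\lambda)-O(\alpha^{1/2}).
\label{ordered}
\end{equation}

We can now complete the proof of (iii). Put $\Phi_\alpha(\lambda)=[f(\lambda)-\ln p_c]/(L\eps_0)$ and fix a large constant $K$. For $1/K\le x\le K$ we have $\eta=[\frac23+o(1)]xL\eps_0$. So Eqs.~(\ref{pexp}), (\ref{upper}), and (\ref{lower}) give, uniformly in $x$,
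\begin{equation}
\Phi_\alpha(1-x\eps_0)\to\Phi(x)=\frac{8x}{3\pi^2q}+\frac{\kappa}{q^2\sqrt x}.
\label{profile}
\end{equation}
Three regions remain. For $\lambda\le1-K\eps_0$, Eqs.~(\ref{para}) and (\ref{pexp}) and the monotonicity of $p$ give $\Phi_\alpha\ge8K/(3\pi^2q)-o(1)$. For $1-\eps_0/K\le\lambda\le1+\alpha$ we use Eq.~(\ref{lower}) with $x=1/K$, together with $M_z(\lambda)\ge M_z(1+\alpha)=2/\pi-O(\alpha L)$. This gives $\Phi_\alpha\ge\kappa\sqrt K/q^2-o(1)$. For $\lambda\ge1+\alpha$, $p-p_c$ is at least of order $\alpha^{1/4}$, so $\Phi_\alpha\to\infty$ uniformly by Eq.~(\ref{ordered}).

For large $K$ all three bounds exceed $\min\Phi$. Since $f$ is continuous on $[0,1]$, it attains its global minimum, and every minimizer lies in the window of Eq.~(\ref{profile}). The function $\Phi$ has the unique minimum
\[
x_*=\Big(\frac{3\pi^2\kappa}{16q}\Big)^{2/3}.
\]
Uniform convergence then forces $(1-\lambda^*)/\eps_0\to x_*$, which is Eq.~(\ref{main}). Since $\Phi(x_*)=8x_*/(\pi^2+4)$, we also obtain the height of the peak,
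\begin{equation}
\frac{\ln\Pi(\lambda^*)}m=\ln p_c+\frac{8+o(1)}{\pi^2+4}\,(1-\lambda^*)\ln\frac1\alpha.
\end{equation}

In particular, there is a constant $r_0>0$ such that, along any sequence with $2\le m\le r_0N$, the peak converges to the critical point if and only if $m/N\to0$. For fixed $m\ge2$ it approaches from the paramagnetic side, at a distance of order $(N\ln N)^{-2/3}$. This is much larger than the usual finite size scale $1/N$. The same proof applies to Scott's uniform average over all $m$-site subsets \cite{scott}. There the mean number of pairs at distance $l\le R$ is $m\beta[1-O(\alpha R)]$, and no site is distinguished, so Eq.~(\ref{main}) holds with $\beta$ in place of $\alpha$. Table~\ref{summary} collects the results.

\begin{table}[!ht]
\caption{\label{summary}Status of the critical point $\lambda=1$.}
\begin{ruledtabular}
\begin{tabular}{ll}
Quantity & The critical point is\\ \hline
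$E_G^{(m)}$, $m$ fixed, $N=\infty$ & the unique maximum\\
$E_G^{(m)}$, $m/N\to0$ & the limit of the peak\\
$E_G^{(m)}$, $m/N\to r\in(0,r_0)$ & not the limit of the peak\\
Any contiguous block & a strict local maximum\\
$G(2,l)$, $l\le7$ & a strict local maximum\\
$G(2,l)$, $l\ge8$ & not a local maximum
\end{tabular}
\end{ruledtabular}
\end{table}

In conclusion, we have shown that the generalized global entanglement of the Ising chain peaks at the QPT for every fixed class, and asymptotically for every class with $m=o(N)$. At small positive density its peak lies inside the paramagnetic phase, and Eq.~(\ref{main}) gives the displacement with its leading constant. The cause is the divergence of $\chi$: the long range correlations of the critical state make a scattered set of spins purer than its members would be independently. Our proof gives no explicit value for $r_0$ and does not cover larger densities. In particular it does not decide the case of the balanced bipartitions studied in Ref.~\cite{costantini}. For blocks, and for pairs with $l\le7$, we have proved local maximality only. The Osborne-Nielsen picture of a critical maximum of ME is thus correct for this hierarchy as long as a vanishing fraction of the spins is probed, but it does not extend to all partitions.

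\end{document}
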